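# An effective Hamiltonian for hypersurface magnetic wells, and spectral gaps without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a magnetic field vanish to order $k$ on a hypersurface $S$ of an $n$-dimensional manifold. We compare the low spectrum of the semiclassical magnetic Laplacian, uniformly in the eigenvalue index, with that of an explicit electromagnetic Schrödinger operator on $S$. No assumption is made on the miniwells. We then determine the limit of the rescaled spectrum near its bottom and remove the non-degeneracy hypothesis from the gap theorem of Helffer and Kordyukov. We also prove their conjectures on the ground state energy and the first splitting, for all $n$ and $k$.

## 1. Setting and known results

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$. Let $A$ be a smooth real 1-form, $B=dA$, $D=-i\,d$, and
$$H^h=(hD-A)^*(hD-A).$$
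We consider two cases.

* **(C)** $M$ is compact, with Dirichlet conditions if it has a boundary.
* **(P)** The periodic setting of [HK]. Here $M$ is noncompact and oriented, and $H^1(M,\mathbb R)=0$. A finitely generated discrete group $\Gamma$ acts properly discontinuously and cocompactly, preserving $g$ and $B$. The field $B$ has no zero on the boundary of a fundamental domain $\mathcal F$.

Except in Theorem 3(a), we assume:

* **(V)** The zero set of $B$ (within $\mathcal F$ in case (P)) is a nonempty closed two-sided hypersurface $S$ in the interior, and $|B|\asymp \operatorname{dist}(\cdot,S)^k$ near $S$ for an integer $k\ge1$.

In Fermi coordinates $(t,s)$ we have $g=dt^2+G_t$ and $\iota_{\partial_t}B=t^k\omega_t$. Put $G=G_0$ and $\omega=\omega_0$. Since $dB=0$, the tangential part of $B$ is $O(t^{k+1})$, so the 1-form $\omega$ vanishes nowhere. The pullback $A_S$ of $A$ to $S$ is closed.

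Let $\nu(a)$ be the lowest eigenvalue of
$$Q(a)=D_\tau^2+\Big(\frac{\tau^{k+1}}{k+1}-a\Big)^2\quad\text{in }L^2(\mathbb R).$$
We use the following result of Helffer [He], Helffer–Persson [HP] and Fournais–Persson Sundqvist [FP].

**Theorem A.** *The function $\nu$ tends to $+\infty$ at $\pm\infty$. It has a unique minimum point $\alpha$, and $\kappa:=\nu''(\alpha)/2>0$. Moreover $\alpha>0$ for odd $k$ and $\alpha=0$ for even $k$.*

Set
$$\hat\nu=\nu(\alpha),\qquad \varepsilon=h^{\frac1{k+2}},\qquad \beta=|\omega|^{\frac1{k+2}},\qquad E_0=\hat\nu\min_S\beta^2 .$$

**Known results in arbitrary dimension.** Following [Mo, HM], Helffer and Kordyukov proved in [HK, Theorem 1.2] that
$$\inf\sigma(H^h)=h^{\frac{2k+2}{k+2}}\big(E_0+O(\varepsilon^{2/3})\big).\tag{1.1}$$
If $|\omega|$ has a *non-degenerate* global minimum (a miniwell), they proved in case (P) that for every $N$ there is $b_N$ such that, for small $h$, the interval
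$$\big[E_0h^{\frac{2k+2}{k+2}},\ E_0h^{\frac{2k+2}{k+2}}+b_Nh^{\frac{2k+3}{k+2}}\big]\tag{1.2}$$
contains at least $N$ gaps [HK, Theorem 1.3]. For a unique non-degenerate miniwell they conjectured that the lower bound in (1.1) holds with $O(\varepsilon)$, and that the first splitting has exact order $h^{\frac{2k+3}{k+2}}$. I know of no later improvement of these results for $n\ge3$.

**Known results in the plane.** Dombrowski and Raymond [DR] obtained complete eigenvalue expansions for $k=1$ and one non-degenerate miniwell. For general $k$ and non-degenerate miniwells, WKB expansions are given in [BHR] and a tunnelling formula in [AA]. Benedetto [Be] obtained complete asymptotics in energy windows of size $h^{4/3}$, for $k=1$ and an open zero curve. I do not improve the planar results on tunnelling or on higher energies.

## 2. New results

Let $e=\omega^\sharp/|\omega|$, and define on $S$
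$$\theta=\alpha\beta e^\flat,\qquad F=d\theta,\qquad V=\hat\nu\beta^2-E_0\ge0,\qquad \nabla=\varepsilon D-\varepsilon^{-k-1}A_S-\theta .$$
Write $\nabla_X$ for the component of $\nabla$ along a vector field $X$, and $\nabla^\perp$ for its part orthogonal to $e$. The effective operator is
$$\mathcal K_\varepsilon=\kappa\,\nabla_e^*\nabla_e+(\nabla^{\perp})^*\nabla^\perp+V\quad\text{in }L^2(S).$$
The metric $\hat G=G+(\kappa^{-1}-1)e^\flat\otimes e^\flat$ has the same volume element as $G$ up to a constant factor. Hence $\mathcal K_\varepsilon$ is the Schrödinger operator on $(S,\hat G)$ with semiclassical parameter $\varepsilon$, magnetic field $F$ and potential $V$. Let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H^h$ in case (C). In case (P), let them be the eigenvalues of its Dirichlet realization in a fixed small tube around $S$. Put
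$$\Lambda_m=h^{-\frac{2k+2}{k+2}}\lambda_m-E_0,\qquad \mathcal L_h=h^{-\frac{2k+2}{k+2}}H^h-E_0 .$$

**Theorem 1 (effective operator).** *There are $C,c,h_0>0$, depending on $(M,g,B)$ but not on the choice of $A$, such that for $h<h_0$, all $\ell\in[\varepsilon,c]$ and all $m$,*
$$\min(\Lambda_m,\mu_m)\le\ell^2\quad\Longrightarrow\quad|\Lambda_m-\mu_m|\le C\ell(\ell^2+\varepsilon).$$
*In case (P), every point $\le1$ of either of the sets $\sigma(\mathcal L_h)$ and $\{\Lambda_m\}$ lies within $O(h^\infty)$ of the other set. In both cases,*
$$H^h\ge E_0h^{\frac{2k+2}{k+2}}-Ch^2 .$$

Let $Z=V^{-1}(0)$ be the set of global minima of $|\omega|$. For $x\in Z$ put $\Omega_x=\frac12\operatorname{Hess}_xV$, and define in $L^2(T_xS)$
$$K_x=|\mathsf D|^2_{\hat G_x}+\Omega_x(y,y),\qquad \mathsf D=D_y-\tfrac12F_x(y,\cdot),\qquad \zeta(x)=\inf\sigma(K_x).$$
By Lemma 6.1 below, $\zeta(x)$ is the sum of the positive roots $\gamma$, with multiplicity, of
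$$\det(\Omega_x+i\gamma F_x-\gamma^2\hat G_x)=0.\tag{2.1}$$
Call $x$ *clean* if $Z$ is a submanifold near $x$ and $T_xZ=\ker\Omega_x$. Define
$$\Sigma=\bigcup_{x\in Z\text{ clean}}\sigma(K_x)\ \cup\bigcup_{x\in Z\text{ not clean}}[\zeta(x),\infty),\qquad \Sigma_h=\varepsilon^{-1}\sigma(\mathcal L_h).$$

**Theorem 2 (limit spectrum).**

*(a) $\Sigma$ is closed and $\Sigma_h\to\Sigma$. That is, $\operatorname{dist}(\lambda,\Sigma_h)\to0$ for each $\lambda\in\Sigma$, and every limit of points of $\Sigma_{h_j}$ with $h_j\to0$ lies in $\Sigma$.*

*(b) Consequently,*
$$\inf\sigma(H^h)=E_0h^{\frac{2k+2}{k+2}}+\big(\min_Z\zeta+o(1)\big)h^{\frac{2k+3}{k+2}}.$$

*(c) If all global minima of $|\omega|$ are non-degenerate, then $\Sigma$ is discrete. Otherwise $\Sigma$ contains a half-line $[a_*,\infty)$.*

Thus $\Sigma$ determines the position and length of the gaps of size $h^{\frac{2k+3}{k+2}}$ in (1.2).

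**Theorem 3 (gaps).** *Consider case (P).*

*(a) Assume only that, in some open set, the zero set of $B$ is a hypersurface $S$ and $|B|\asymp\operatorname{dist}(\cdot,S)^k$. Let $x\in S$ be any local minimum of $|\omega|$, degenerate or not, and put $E_0=\hat\nu\beta(x)^2$. Then for every $N$ there is $b_N$ such that (1.2) contains at least $N$ gaps for small $h$.*

*(b) Assume (V), and that some global minimum of $|\omega|$ is degenerate. Then for any fixed $a'>a\ge a_*$, the number of gaps of $\Sigma_h$ in $(a,a')$ tends to infinity as $h\to0$.*

**Theorem 4 (non-degenerate miniwells).** *Suppose all global minima of $|\omega|$ are non-degenerate. Let $\zeta_1\le\zeta_2\le\cdots$ be the eigenvalues of $\bigoplus_{x\in Z}K_x$. For each $m$ there is a complete asymptotic expansion*
$$\lambda_m\sim h^{\frac{2k+2}{k+2}}\Big(E_0+\zeta_m\varepsilon+\sum_{j\ge3}c_{m,j}\varepsilon^{j/2}\Big).$$
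*If $Z$ is one point, then $\lambda_2-\lambda_1=(2\gamma_{\min}+O(\varepsilon^{1/2}))\,h^{\frac{2k+3}{k+2}}$, where $\gamma_{\min}$ is the least positive root of (2.1).*

This proves the conjectures of [HK] recalled above. The field $F$ vanishes when $n=2$ or $k$ is even. In the other cases it can change the second coefficient from the value announced in [HK]; see §8.

Theorem 1 also resolves scales finer than $\varepsilon$.

**Corollary 5.** *Suppose $|\omega|$ is constant, and fix $m$.*

*(a) If $k$ is even or $d\omega=0$ (for instance if $n=2$), then $\lambda_m=E_0h^{\frac{2k+2}{k+2}}+O(h^2)$.*

*(b) Let $n=3$ and $k=1$. Suppose $S$ is orientable and $d\omega$ is transverse to the zero section. Then*
$$\lambda_m=E_0h^{4/3}+E_0'h^{16/9}+O(h^{17/9}),$$
*where $E_0'>0$ is the constant $E_0$ associated with the field $F$ on $(S,\hat G)$.*

Part (a) gives $\lambda_2-\lambda_1=O(h^2)$ in Montgomery's case. An upper bound for this splitting was asked for in [HK3, §3.2].

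**Methods and credit.** The commutator estimates of §3 go back to [Mo, HM]. The $s$-dependent dilation, and the application of energy estimates to derivatives of eigenfunctions, are in the spirit of [DR]. Section 6 is a limit-operator argument in the spirit of [HM2], and §7 follows the scheme of [HS]. The main step here is to substitute a globally defined self-adjoint first-order operator $Y$ on $S$ for the parameter of $Q$. The spectral theorem for $Y$ then replaces localization near the miniwells.

## 3. Reduction to a cylinder

No constant below depends on $A_S$. This form is closed, so it drops out of commutators and can be gauged away locally.

Choose $t_0>0$ so small that Fermi coordinates are valid and $\omega_t(e)\ge c>0$ for $|t|\le3t_0$. Take $\phi\in C_c^\infty(\mathbb R)$ with $|\phi|\le3t_0$ and $\phi(t)=t$ for $|t|\le2t_0$. Let $\tilde H$ be the magnetic Laplacian on $\mathbb R\times S$ for
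$$\tilde g=dt^2+G_{\phi(t)},\qquad \tilde A=A_S+\int_0^t t'^k\omega_{\phi(t')}\,dt'.$$
On $|t|<2t_0$ it is gauge equivalent to $H^h$. In case (P) this also holds on each translate of the tube, since $\gamma^*A-A$ is exact for $\gamma\in\Gamma$. We write $q$ for the quadratic form of either operator.

Put $r=t/\varepsilon$ and $\langle r\rangle=(1+r^2)^{1/2}$. On the cylinder consider
$$T_1=r^k\langle r\rangle^{-k}D_r,\qquad T_2=\varepsilon^{-k-1}(hD-\tilde A)_e .$$
These operators differ from their adjoints by uniformly bounded functions, and $\|T_j\psi\|^2\le C\varepsilon^{-2k-2}q[\psi]$. Also
$$[T_1,T_2]=ir^{2k}\langle r\rangle^{-k}\omega_{\phi(t)}(e).$$
Taking the expectation of this commutator gives
$$\|\langle r\rangle^{k/2}\psi\|^2\le C\big(\varepsilon^{-2k-2}q[\psi]+\|\psi\|^2\big).\tag{3.1}$$
Hence $\tilde H$ has compact resolvent. Moreover, for $\psi$ supported at a fixed positive distance from the zero set and $h$ small,
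$$q[\psi]\ge ch\|\psi\|^2.\tag{3.2}$$
Inequality (3.2) also holds on $M$. To see this, use a partition of unity that is finite (modulo $\Gamma$), and in each chart commute two components of $hD-A$ for which $B_{ij}\ne0$.

We also use the localization identity, valid for real bounded Lipschitz $\chi$:
$$q[\chi\psi]=\operatorname{Re}\langle\chi H\psi,\chi\psi\rangle+h^2\||d\chi|\psi\|^2.\tag{3.3}$$

Fix $E>0$. Let $H$ be $H^h$ or $\tilde H$, and let $\Pi$ be its spectral projection on $[0,E\varepsilon^{2k+2}]$.

**Lemma 3.1.** *In case (C), the $m$-th eigenvalues of $H^h$ and $\tilde H$ differ by $O(h^\infty)$, uniformly in $m$, whenever either is at most $E\varepsilon^{2k+2}$. In case (P), each point of either spectrum below $E\varepsilon^{2k+2}$ is within $O(h^\infty)$ of the other spectrum.*

*Proof.* Let $\chi,\chi_1$ be smooth functions of the distance to the zero set, equal to $0$ near that set and to $1$ at distance $\ge t_0$. Suppose $\chi_1=1$ on $\operatorname{supp}\chi$. For a unit vector $\psi\in\operatorname{Ran}\Pi$, (3.2) and (3.3) give
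$$ch\|\chi\psi\|^2\le q[\chi\psi]\le E\varepsilon^{2k+2}\|\chi\Pi\|^2+Ch^2\|\chi_1\Pi\|^2 .$$
Since $\varepsilon^{2k+2}=o(h)$, we get $\|\chi\Pi\|^2\le Ch\|\chi_1\Pi\|^2$. By iteration, $\|\chi\psi\|$ and $q[\chi\psi]$ are $O(h^\infty)$ for every such $\chi$. Hence so is $H\chi\psi=\chi H\psi+[H,\chi]\psi$.

Thus replacing $\psi$ by $(1-\chi)\psi$ changes both $\psi$ and $H\psi$ by $O(h^\infty)$. The new function is supported where the two operators agree. In case (C), apply the min-max principle in both directions. In case (P), transfer approximate eigenfunctions between $H^h$ and $\bigoplus_\Gamma\tilde H$. ∎

It therefore suffices to prove Theorem 1 for $\tilde H$.

Write $d\mathrm{vol}_{\tilde g}=\rho\,dt\,d\mathrm{vol}_G$, so that $\rho(0,s)=1$. The substitution
$$\tau=\beta(s)t/\varepsilon,\qquad u=(\varepsilon\rho/\beta)^{1/2}\psi$$
is unitary onto $L^2(\mathbb R_\tau)\otimes L^2(S)$. Let $L$ be the image of $\varepsilon^{-2k-2}\tilde H-E_0$. From now on, $\Lambda_m$ denotes its $m$-th eigenvalue.

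Let $\mathcal A$ be the algebra of $\varepsilon$-dependent differential operators generated by:

* $D_\tau$;
* the operators $\nabla_X$, for fixed smooth vector fields $X$ on $S$;
* functions $a_\varepsilon(\tau,s)$ each of whose derivatives is polynomially bounded in $\tau$, uniformly in $\varepsilon$.

This algebra is stable under adjoints. We have $[\nabla_X,a]=-i\varepsilon Xa$ and $[\nabla_X,\nabla_{X'}]=-i\varepsilon\nabla_{[X,X']}+i\varepsilon F(X,X')$. Therefore
$$[\nabla_X,\mathcal A]\subset\varepsilon\mathcal A.\tag{3.4}$$
Call a family of functions $u$ *tame* if $\|Ru\|\le C_R$ for every $R\in\mathcal A$, uniformly over the family and in $\varepsilon$.

**Lemma 3.2.** *The unit vectors of $\operatorname{Ran}\mathbf 1_{(-\infty,1]}(L)$ form a tame family. The unit vectors $f\in\operatorname{Ran}\mathbf 1_{[0,1]}(\mathcal K_\varepsilon)$ satisfy $\|\nabla_{X_1}\cdots\nabla_{X_j}f\|\le C$ for any fixed $X_1,\dots,X_j$.*

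*Proof.* Take $E=E_0+1$. Apply (3.1) and (3.3) with $\chi=\min(\langle r\rangle,R)^j$, where $j\ge0$, and let $R\to\infty$. This gives
$$\|\langle r\rangle^{j+k/2}\Pi\|\le C_j\|\langle r\rangle^j\Pi\|.$$
So all the operators $\langle r\rangle^j\Pi$ are uniformly bounded.

Cover the cylinder by boxes $\mathcal B=\{|r-r_0|<1,\ \operatorname{dist}(s,s_0)<\varepsilon\}$ whose doubles have bounded overlap. On each double, gauge away $A_S$ and use the variables $(r,(s-s_0)/\varepsilon)$. Then $\varepsilon^{-2k-2}\tilde H$ is uniformly elliptic. Its principal coefficients are bounded in $C^\infty$. Its other coefficients, with all their derivatives, are polynomially bounded in $r_0$. Interior elliptic estimates give, for some exponents $p_j$,
$$\|\psi\|_{H^{2j}(\mathcal B)}\le C_j\langle r_0\rangle^{p_j}\sum_{i\le j}\|(\varepsilon^{-2k-2}\tilde H)^i\psi\|_{L^2(2\mathcal B)} .$$
In these variables, elements of $\mathcal A$ have polynomially bounded coefficients. Square, sum over the boxes, and use the weighted bounds together with the invariance of $\operatorname{Ran}\Pi$ under $\tilde H$. This proves tameness.

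The proof for $\mathcal K_\varepsilon$ is the same, without the variable $r$. ∎

## 4. A global normal form

Put $w=\tau^{k+1}/(k+1)-\alpha$. Let $u_0$ be the positive normalized ground state of $Q(\alpha)$. Let $u_1$ be the derivative at $a=\alpha$ of the positive normalized ground state of $Q(a)$. Both are real Schwartz functions. Differentiating the eigenvalue equation gives
$$\langle wu_0,u_0\rangle=\langle u_1,u_0\rangle=0,\qquad (Q(\alpha)-\hat\nu)u_1=2wu_0,\qquad \kappa=1-2\langle wu_0,u_1\rangle.\tag{4.1}$$
Write $\pi u=\int u\,u_0\,d\tau$ and $u^\perp=u-u_0\,\pi u$.

Define
$$Y=\tfrac12\big(\nabla_{e/\beta}+\nabla_{e/\beta}^*\big).$$
This operator is essentially self-adjoint on $C^\infty(S)$. Indeed, it generates a unitary group preserving $C^\infty(S)$: transport along the flow of $e/\beta$, multiplied by a phase and a Jacobian factor. We have $Y\beta=\nabla_e+i\varepsilon c_0$ for a real function $c_0\in C^\infty(S)$. By (3.4), $[Y,\mathcal A]\subset\varepsilon\mathcal A$.

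**Lemma 4.1.** *We have*
$$L=P+\varepsilon\Big(W+\sum_jR_j\nabla_{X_j}\Big)+\varepsilon^2R,\tag{4.2}$$
*where the sum is finite, $R_j,R\in\mathcal A$, and*
$$P=\beta\big(D_\tau^2+(w-Y)^2-\hat\nu\big)\beta+(\nabla^\perp)^*\nabla^\perp+V .$$
*Here $W=\sum_{i=1}^3a_i(s)W_i$, where the $a_i$ are smooth, the $W_i\in\mathcal A$ act in $\tau$ only, and $\langle W_iu_0,u_0\rangle=0$. Moreover, in operator norm,*
$$\mathcal K_\varepsilon=\kappa\beta Y^2\beta+(\nabla^\perp)^*\nabla^\perp+V+O(\varepsilon^2).\tag{4.3}$$

*Proof.* Put $J=\frac12(\tau D_\tau+D_\tau\tau)$. The normal and tangential components of $\varepsilon^{-k-1}(hD-\tilde A)$ become
$$T_0=\beta D_\tau+\tfrac{i\varepsilon}2\partial_t\log\rho,$$
$$T=\nabla-\beta we^\flat+\varepsilon\big(J\,d\log\beta-\tau^{k+2}\omega'\big)\pmod{\varepsilon^2\mathcal A},$$
where $\omega'$ is a smooth real 1-form on $S$. Here we used Taylor's formula, the identity $\beta^{-k-1}\omega=\beta e^\flat$, and $d_s\log\rho=O(t)$. Similarly, $G_{\phi(t)}^{-1}=G^{-1}+\varepsilon\tau G'(s)$ modulo $\varepsilon^2\mathcal A$, for a smooth tensor $G'$. We expand
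$$L+E_0=T_0^*T_0+T^*G_{\phi(t)}^{-1}T.$$

Since $[D_\tau,\partial_t\log\rho]\in\varepsilon\mathcal A$, we have $T_0^*T_0=\beta^2D_\tau^2$ modulo $\varepsilon^2\mathcal A$. Next,
$$(\nabla_e-\beta w)^*(\nabla_e-\beta w)=\beta(Y-w)^2\beta+i\varepsilon(c_0Y\beta-\beta Yc_0)+\varepsilon^2c_0^2 .$$
The last two terms equal $\varepsilon^2$ times a smooth function on $S$. This accounts for $P$. The same identity with $w$ omitted gives (4.3).

In the remaining terms of order $\varepsilon$ that contain a factor $\nabla_X$, move that factor to the right using (3.4). The terms without such a factor are smooth multiples of
$$W_1=\tau w^2,\qquad W_2=\tau^{k+2}w,\qquad W_3=wJ+Jw .$$
For either parity of $k$, the function $u_0$ is even and $W_1,W_2$ are odd. (For even $k$ this uses $\alpha=0$.) Finally, $\langle W_3u_0,u_0\rangle=2\operatorname{Re}\langle Ju_0,wu_0\rangle=0$, because $Ju_0$ is purely imaginary. ∎

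For $\eta\in\mathbb R$ put $\underline\eta=\min(1,|\eta|)$, and let $\underline Y=\min(1,|Y|)$. For $v\in\mathcal S(\mathbb R)$ and all $\eta$,
$$\langle(Q(\alpha+\eta)-\hat\nu)v,v\rangle\ge c\big(\underline\eta^2\|v\|^2+\|v^\perp\|^2\big),\tag{4.4}$$
$$\nu(\alpha+\eta)-\hat\nu\ge\kappa\eta^2-C\eta^2\underline\eta.\tag{4.5}$$
Indeed, Theorem A gives $\nu(\alpha+\eta)-\hat\nu\ge c\underline\eta^2$. This controls the first term in (4.4), and also the second when $|\eta|\ge1$. For $|\eta|\le1$, use the uniform gap above the ground state of $Q(\alpha+\eta)$, and the fact that this ground state is $u_0+O(\eta)$. Inequality (4.5) is Taylor's formula for $|\eta|\le1$. For $|\eta|\ge1$ it is trivial once $C\ge\kappa$.

Put $\mathcal N(u)=\langle Pu,u\rangle^{1/2}$. The operator $Y$ acts only on the factor $L^2(S)$. In its spectral representation, $D_\tau^2+(w-Y)^2$ acts fibrewise as $Q(\alpha+\eta)$. Hence (4.4) gives
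$$\|\underline Y\beta u\|+\|u^\perp\|+\|\nabla^\perp u\|\le C\mathcal N(u).\tag{4.6}$$

**Lemma 4.2.** *On any tame family,*
$$|\langle Lu,u\rangle-\mathcal N(u)^2|\le C\big(\varepsilon\mathcal N(u)+\varepsilon^2\big),\qquad \mathcal N(u)^2\le2\langle Lu,u\rangle+C\varepsilon^2 .\tag{4.7}$$

*Proof.* We estimate the terms of (4.2). Since $\langle Wu_0\pi u,u_0\pi u\rangle=0$,
$$|\langle Wu,u\rangle|\le\big(\|Wu\|+\|W^*u_0\pi u\|\big)\|u^\perp\|\le C\mathcal N(u).$$
Write $X_j=ae+X^\perp$, so that $\nabla_{X_j}=aY\beta+\nabla_{X^\perp}+O(\varepsilon)$. The contribution of $\nabla_{X^\perp}$ is controlled by (4.6) and tameness. Since $|\eta|\le\underline\eta(1+|\eta|)$, we also have
$$|\langle R_jaY\beta u,u\rangle|\le\|\underline Y\beta u\|\,\|(1+|Y|)aR_j^*u\|\le C\mathcal N(u).$$
This proves the first inequality, and the second follows from it. ∎

If $\Lambda_1\le0$, the ground state is tame, so (4.7) applies to it. In all cases we obtain
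$$L\ge-C\varepsilon^2.\tag{4.8}$$
As $\varepsilon^{2k+4}=h^2$, this and Lemma 3.1 prove the last assertion of Theorem 1.

## 5. Proof of Theorem 1

For a symmetric operator $T$ we have the identity
$$\langle TYu,Yu\rangle=\operatorname{Re}\langle YTu,Yu\rangle-\tfrac12\langle[Y,[Y,T]]u,u\rangle.\tag{5.1}$$
For $T=L$ or $T=\mathcal K_\varepsilon$, the double commutator lies in $\varepsilon^2\mathcal A$.

**Step 1. If $\Lambda_m\le\ell^2$ and $\ell\ge\varepsilon$ is small enough, then $\mu_m\le\Lambda_m+C\ell(\ell^2+\varepsilon)$.**

Let $\mathcal E$ be the span of the first $m$ eigenfunctions of $L$, and let $u\in\mathcal E$ be a unit vector. By (4.8), $\|L|_{\mathcal E}\|\le C\ell^2$. By (4.7), $\mathcal N(u)\le C\ell$.

Let $p$ be the norm of $Y:\mathcal E\to L^2$. By Lemma 3.2, $p\le C$, and the functions $Yu$ form a tame family. Since $Lu\in\mathcal E$, (4.7) and (5.1) give
$$\mathcal N(Yu)^2\le C(\ell^2p^2+\varepsilon^2).$$
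By (4.6) and $[Y,\beta]=O(\varepsilon)$, it follows that
$$\|\underline YY\beta u\|\le C(\ell p+\varepsilon).$$
Using $p\le C$ in this bound, we find
$$\|Y\beta u\|\le\|\underline Y\beta u\|+\|\underline YY\beta u\|\le C\ell .$$
Hence in fact $p\le C\ell$, and so $\|\underline YY\beta u\|\le C(\ell^2+\varepsilon)$.

Now apply (4.5) in the spectral representation of $Y$. The error term is at most $C\|Y\beta u\|\,\|\underline YY\beta u\|$. Thus
$$\mathcal N(u)^2\ge\kappa\|Y\beta u\|^2+\|\nabla^\perp u\|^2+\|V^{1/2}u\|^2-C\ell(\ell^2+\varepsilon).$$
The map $\pi$ is a contraction and commutes with operators on $S$. By (4.3) and (4.7), the function $f=\pi u$ therefore satisfies
$$\langle\mathcal K_\varepsilon f,f\rangle\le\Lambda_m+C\ell(\ell^2+\varepsilon),\qquad\|f\|^2=1-\|u^\perp\|^2\ge1-C\ell^2 .$$
For small $\ell$, the space $\pi\mathcal E$ has dimension $m$. Dividing by $\|f\|^2$ costs $O(\ell^4)$, and the min-max principle completes the step.

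**Step 2. If $\mu_m\le\ell^2$ and $\varepsilon\le\ell\le1$, then $\Lambda_m\le\mu_m+C\ell(\ell^2+\varepsilon)$.**

Let $f$ be a unit vector in the span of the first $m$ eigenfunctions of $\mathcal K_\varepsilon$. On this span $Y$ has norm at most $C\ell$. So (5.1) and Lemma 3.2 give
$$\langle\mathcal K_\varepsilon Yf,Yf\rangle\le C(\ell^4+\varepsilon^2).$$
The function $f_1=\beta^{-1}Y\beta f$ differs from $Yf$ by $\varepsilon f$ times a fixed smooth function. Hence
$$\langle\mathcal K_\varepsilon f_1,f_1\rangle\le C(\ell^2+\varepsilon)^2,\qquad\|Y^2\beta f\|=\|Y\beta f_1\|\le C(\ell^2+\varepsilon).\tag{5.2}$$

Take $u=u_0f+u_1f_1$. These functions form a tame family, $\|u\|\ge1$, and $\beta u=(u_0+u_1Y)\beta f$. By (4.1), there are constants $c_3,c_4$ such that
$$\big\langle(Q(\alpha+\eta)-\hat\nu)(u_0+\eta u_1),\,u_0+\eta u_1\big\rangle=\kappa\eta^2+c_3\eta^3+c_4\eta^4 .$$
Using this identity, the orthogonality $u_0\perp u_1$, and (4.3), we get
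$$\mathcal N(u)^2\le\langle\mathcal K_\varepsilon f,f\rangle+C\Big(\|Y\beta f\|\|Y^2\beta f\|+\|Y^2\beta f\|^2+\langle\mathcal K_\varepsilon f_1,f_1\rangle+\varepsilon^2\Big).$$
By (5.2), the right side is at most $\mu_m+C\ell(\ell^2+\varepsilon)$. By (4.7), a bound of the same form holds for $\langle Lu,u\rangle$. The map $f\mapsto u$ is linear and injective, so the min-max principle completes the step.

**Conclusion.** If one of $\Lambda_m,\mu_m$ is at most $\ell^2$, the corresponding step shows that the other is at most $(C'\ell)^2$. For $c$ small, both steps then apply with $C'\ell$ in place of $\ell$. The statement about case (P) follows from Lemma 3.1. ∎

## 6. Proof of Theorem 2

**Lemma 6.1.** *Let $\gamma_1,\dots,\gamma_p$ be the positive roots of (2.1), with multiplicity. If the restriction of $F_x$ to $\ker\Omega_x$ is non-degenerate, in particular if $\ker\Omega_x=0$, then*
$$\sigma(K_x)=\Big\{\sum_j(2n_j+1)\gamma_j:\ n_j\in\mathbb Z_{\ge0}\Big\}.$$
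*Otherwise $\sigma(K_x)=[\sum_j\gamma_j,\infty)$. In both cases the spectrum is unbounded.*

*Proof.* The Weyl symbol of $K_x$ is a nonzero nonnegative quadratic form. By [Hö, Theorem 21.5.3], any such form can be written in linear symplectic coordinates as
$$\sum_{j\le p}\gamma_j(y_j^2+\eta_j^2)+\sum_{p<j\le p+l}y_j^2,\qquad\gamma_j>0 .$$
Linear symplectic changes of variables are implemented by unitary operators [Hö, Theorem 18.5.9]. So the first formula holds if $l=0$, and the second if $l>0$.

The nonzero eigenvalues of Hamilton's equations are $\pm2i\gamma_j$. In the original variables these equations read $\hat G\ddot y\pm2F\dot y+4\Omega y=0$. This gives (2.1), the sign being irrelevant by transposition.

Finally, $l=0$ exactly when the null space of the symbol is symplectic. That null space is $\{(y,\frac12F_x(y,\cdot)):y\in\ker\Omega_x\}$, and the symplectic form restricts to it as $\pm F_x$. ∎

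**Proof of (a) and (b).** By Theorem 1 with $\ell=C\sqrt\varepsilon$, we may replace $\Sigma_h$ by $\sigma(\mathcal K_\varepsilon/\varepsilon)$. Put $\delta=\sqrt\varepsilon$.

*Blow-up.* Let $x\in Z$. The Morse lemma with parameters gives coordinates $(z',z'')$ centred at $x$ in which
$$V=|z'|^2+U(z''),\qquad U\ge0,\qquad U(z'')=O(|z''|^3).$$
The point $x$ is clean exactly when $U\equiv0$ near $0$.

Suppose that $z''_\varepsilon\to0$ and $U(z''_\varepsilon)/\varepsilon\to a\in[0,\infty)$. The functions
$$U_\varepsilon(y'')=\varepsilon^{-1}U(z''_\varepsilon+\delta y'')$$
are nonnegative, and their derivatives of order at least $2$ tend to zero locally uniformly. For each $R>0$, Taylor's formula gives
$$0\le U_\varepsilon(0)-R\,|dU_\varepsilon(0)|+o(1).$$
Hence $dU_\varepsilon(0)\to0$, and $U_\varepsilon\to a$ in $C^\infty_{\rm loc}$.

Put $x_\varepsilon=(0,z''_\varepsilon)$. Gauge away $A_S$ locally. Then subtract from $\theta$ the differential of a quadratic polynomial, so that it becomes $\frac12F_{x_\varepsilon}(z-x_\varepsilon,\cdot)+O(|z-x_\varepsilon|^2)$. In the variable $y=(z-x_\varepsilon)/\delta$ we obtain
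$$\mathcal K_\varepsilon/\varepsilon\longrightarrow K_x+a,\quad\text{with coefficients converging in }C^\infty_{\rm loc}.\tag{6.1}$$

*Every point of $\Sigma$ is approached.* The value $a=0$ is obtained with $z''_\varepsilon=0$. If $x$ is not clean, then $U$ takes positive values arbitrarily near $0$. By the intermediate value theorem, for each $a\ge0$ there are then points $z''_\varepsilon\to0$ with $U(z''_\varepsilon)=a\varepsilon$.

The space $C_c^\infty$ is a core for $K_x$. Transplanting compactly supported approximate eigenfunctions by (6.1) shows that every point of $a+\sigma(K_x)$ is at distance $o(1)$ from $\sigma(\mathcal K_\varepsilon/\varepsilon)$. These sets cover $\Sigma$.

*Every limit lies in $\Sigma$.* Suppose that $\mathcal K_\varepsilon f_\varepsilon=\varepsilon\lambda_\varepsilon f_\varepsilon$ and $\lambda_\varepsilon\to\lambda$ along a sequence $\varepsilon\to0$. Normalize by $\max|f_\varepsilon|=|f_\varepsilon(z_\varepsilon)|=1$. With $\Delta=\operatorname{div}\operatorname{grad}$,
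$$\tfrac12\varepsilon^2\Delta_{\hat G}|f_\varepsilon|^2=|\nabla f_\varepsilon|^2_{\hat G}+(V-\varepsilon\lambda_\varepsilon)|f_\varepsilon|^2 .$$
At the maximum point this gives $V(z_\varepsilon)\le\varepsilon\lambda_\varepsilon$.

Pass to a subsequence along which $z_\varepsilon\to x\in Z$ and $U(z''_\varepsilon)/\varepsilon\to a\ge0$. Then $z'_\varepsilon=O(\delta)$, and $a=0$ if $x$ is clean. By (6.1) and interior elliptic estimates, a subsequence of the rescaled $f_\varepsilon$ converges in $C^\infty_{\rm loc}$ to a bounded solution of
$$(K_x+a-\lambda)f=0 .$$
The maximum points stay bounded in the variable $y$, so $f\ne0$.

We conclude by Shnol's argument. Let $I(R)=\int_{|y|<R}|f|^2$. Since $I(R)=O(R^{n-1})$, there are $R_j\to\infty$ with $I(3R_j)\le3^nI(R_j)$. The localization identity for $K_x$ gives $\int_{|y|<2R}|\mathsf Df|^2\le CI(3R)$ for $R\ge1$. Take a cutoff $\chi$ equal to $1$ on $|y|\le1$ and supported in $|y|<2$. Then
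$$\|(K_x+a-\lambda)\chi(\cdot/R_j)f\|\le CR_j^{-1}\|\chi(\cdot/R_j)f\|.$$
Thus $\lambda\in a+\sigma(K_x)\subset\Sigma$.

We have shown that $\Sigma$ is exactly the set of limit points, so it is closed. This proves (a). Since $\min\Sigma=\min_Z\zeta$ and $\Sigma_h\subset[-C\varepsilon,\infty)$, part (b) follows.

**Proof of (c).** If all minima are non-degenerate, then $Z$ is finite and $\Sigma$ is discrete by Lemma 6.1. If some point of $Z$ is not clean, then $\Sigma$ contains a half-line by definition.

In the remaining case, $Z$ has a component $Z_0$ that is a closed manifold of positive dimension, with $T_xZ_0=\ker\Omega_x$. The restriction of $F=d\theta$ to $Z_0$ is exact, so by Stokes' theorem it cannot be symplectic. It is therefore degenerate at some $x\in Z_0$. By Lemma 6.1, $\sigma(K_x)$ is a half-line. ∎

## 7. Quasimodes and the proofs of Theorems 3 and 4

Let $x$ be a local minimum of $|\omega|$, and put $\beta_0=\beta(x)$ and $E_0=\hat\nu\beta_0^2$. The computation in Lemma 4.1 is local, so it applies near $x$ even without (V).

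Use coordinates centred at $x$ in which $d\mathrm{vol}_G$ is Lebesgue measure. Choose the gauge as in §6 and put $s=\delta y$. Taylor expansion of the coefficients gives
$$L\sim\sum_{j\ge0}\delta^jL_j,$$
where the $L_j$ are formally symmetric differential operators with polynomial coefficients in $(\tau,y)$. This expansion is valid to every order on Schwartz functions multiplied by a fixed cutoff in $(t,s)$. The cutoff contributes $O(\delta^\infty)$.

We have $\beta=\beta_0+\delta^2\beta_2(y)+\cdots$ and $Y=\delta\beta_0^{-1}\mathsf D_e+\delta^2Y_2+\cdots$, where $Y_2$ acts in $y$ only. So (4.2) gives
$$L_0=\beta_0^2(Q(\alpha)-\hat\nu),\qquad L_1=-2\beta_0w\mathsf D_e,$$
$$L_2=|\mathsf D|_{G_x}^2+\Omega_x(y,y)+2\beta_0\beta_2(Q(\alpha)-\hat\nu)-2\beta_0^2wY_2+W|_{s=x}.$$
Let $L_0^{-1}$ denote the inverse of $L_0$ on $\ker\pi$. It preserves the Schwartz class. By (4.1),
$$\pi L_1(u_0f)=0,\qquad L_0^{-1}L_1(u_0f)=-\beta_0^{-1}u_1\mathsf D_ef .$$
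The last three terms of $L_2$ have zero expectation in $u_0$. Therefore
$$\pi\big(L_2-L_1L_0^{-1}L_1\big)(u_0f)=\big(|\mathsf D|^2_{G_x}+\Omega_x(y,y)-(1-\kappa)\mathsf D_e^2\big)f=K_xf.\tag{7.1}$$

**Proof of Theorem 3.** We use [HK2, Theorem 2 and the counting bound preceding it]. In case (P), there is $\epsilon_1>0$ such that $\sigma(H^h)\cap[0,\epsilon_1h]$ lies within $Ce^{-c/\sqrt h}$ of a set of $O(h^{-n})$ Dirichlet eigenvalues. Consequently, the Lebesgue measure of $\Sigma_h$ in any fixed bounded interval tends to zero.

Suppose now that $a_0<\dots<a_N$ are fixed and that $\operatorname{dist}(a_j,\Sigma_h)\to0$ for each $j$. Then for small $h$ there is a gap between the spectral points near $a_{j-1}$ and those near $a_j$. This gives $N$ distinct gaps. Part (b) follows from Theorem 2, by taking all the $a_j$ in $(a,a')$.

For (a), take $f\in C_c^\infty(T_xS)$ and put
$$\Phi_0=u_0f,\qquad\Phi_1=-L_0^{-1}L_1\Phi_0,\qquad\Phi_2=-L_0^{-1}(L_1\Phi_1+L_2\Phi_0)^\perp .$$
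By (7.1), after cutting off,
$$(\varepsilon^{-1}L-\lambda)(\Phi_0+\delta\Phi_1+\delta^2\Phi_2)=u_0(K_x-\lambda)f+O(\delta).$$
Hence $\operatorname{dist}(\lambda,\Sigma_h)\to0$ for every $\lambda\in\sigma(K_x)$. This spectrum is unbounded, so we can choose $0<a_0<\dots<a_N$ in it and take any $b_N>a_N$. ∎

**Proof of Theorem 4.**

*Formal solutions.* Let $x\in Z$. Let $\xi$ be an eigenvalue of $K_x$, and let $f_0$ be a row of functions forming an orthonormal basis of its eigenspace. The symbol of $K_x$ is positive definite. So $f_0$ is Schwartz, and the reduced resolvent of $K_x$ preserves the Schwartz class.

We seek a row $\Phi=\sum_j\delta^j(u_0f_j+\Phi_j^\perp)$ and a square matrix $\Theta=\sum_{j\ge2}\delta^j\Theta_j$, with $\Theta_2=\xi I$, such that
$$L\Phi=\Phi\Theta$$
as formal series. At order $j$, the component in $\ker\pi$ determines $\Phi_j^\perp$. It equals $-L_0^{-1}L_1(u_0f_{j-1})$ plus terms depending only on $f_0,\dots,f_{j-2}$ and $\Theta_2,\dots,\Theta_{j-1}$.

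By (7.1), the component along $u_0$ holds for $j\le2$. For $j\ge3$ it reads
$$(K_x-\xi)f_{j-2}-f_0\Theta_j=\text{terms depending only on }f_0,\dots,f_{j-3},\ \Theta_2,\dots,\Theta_{j-1}.$$
The Fredholm alternative determines $\Theta_j$ and gives a Schwartz solution $f_{j-2}$.

Replacing $\Phi$ by $\Phi(\Phi^*\Phi)^{-1/2}$ makes $\Theta$ Hermitian. A Hermitian formal series can be diagonalized by a unitary formal series: split it into blocks along the eigenspaces of its first non-scalar coefficient, and use induction on the size.

Do this for all $x$ and $\xi$. We obtain real formal series $z_m=\zeta_m\delta^2+\cdots$, which we order lexicographically. They come with asymptotically orthonormal quasimodes of arbitrary accuracy. If $p$ of the series have the same truncation at order $j\ge2$, the spectral theorem gives at least $p$ eigenvalues of $L$ within $O(\delta^{j+1})$ of that truncation. Different truncations differ by at least $c\delta^j$. In particular, $\limsup\Lambda_m/\varepsilon\le\zeta_m$.

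*There are no other eigenvalues.* By Theorem 1, $\mu_m=\Lambda_m+O(\varepsilon^{3/2})=O(\varepsilon)$. Since $V\ge c\operatorname{dist}(\cdot,Z)^2$, each of the first $m$ normalized eigenfunctions $f$ of $\mathcal K_\varepsilon$ satisfies
$$\int\operatorname{dist}(\cdot,Z)^2|f|^2\le C\varepsilon.$$
So their $L^2$-normalized blow-ups at the points of $Z$ lose no mass at infinity. By (6.1) and elliptic estimates, they converge along subsequences to $m$ orthonormal eigenfunctions of $\bigoplus_xK_x$. Hence $\liminf\mu_m/\varepsilon\ge\zeta_m$, and $\Lambda_m/\varepsilon\to\zeta_m$ for every $m$.

The eigenvalues produced by the quasimodes therefore exhaust the low spectrum, and $\Lambda_m\sim z_m$. The splitting formula follows from the normal form in the proof of Lemma 6.1. ∎

## 8. Constant intensity, and an example

**Proof of Corollary 5.** Here $V=0$, and $F$ is a positive constant multiple of $\alpha\,d\omega$.

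(a) We have $F=0$. Test functions supported in a fixed ball, where the vector potential can be gauged away, give $0\le\mu_m\le C_m\varepsilon^2$. Apply Theorem 1 with $\ell=C\varepsilon$.

(b) First note that under (V), test functions supported in a ball of radius $\sqrt\varepsilon$ about a point of $Z$ always give $\mu_m=O(\varepsilon)$. So Theorem 1 gives, uniformly in the choice of $A$,
$$\lambda_m=E_0h^{\frac{2k+2}{k+2}}+O\big(h^{\frac{2k+3}{k+2}}\big).\tag{8.1}$$
In the present situation $F$ has zeros by Stokes' theorem. By transversality it satisfies (V) on $(S,\hat G)$ with $k=1$. We may therefore apply (8.1) to $\mathcal K_\varepsilon$ itself, which gives
$$\mu_m=E_0'\varepsilon^{4/3}+O(\varepsilon^{5/3}).$$
Theorem 1 with $\ell=C\varepsilon^{2/3}$ gives $\Lambda_m=\mu_m+O(\varepsilon^{5/3})$. Now substitute $\varepsilon=h^{1/3}$. ∎

**The field $F$ cannot be omitted.** For $n=3$, equation (2.1) gives, in a $\hat G$-orthonormal basis,
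$$\zeta(x)^2=F_{12}^2+\operatorname{tr}\Omega+2\sqrt{\det\Omega}.$$
Take $k$ odd and $G$ flat near a unique miniwell $s=0$. Suppose that near this point
$$\omega=(1+|s|^2)^{1/2}(\cos s_1\,ds_1+\sin s_1\,ds_2).$$
Put $v=\hat\nu/(k+2)$. Then $\Omega=\operatorname{diag}(\kappa v,v)$ and $F_{12}=\alpha\sqrt\kappa$, so
$$\zeta_1=\sqrt{\kappa\alpha^2+v(1+\sqrt\kappa)^2}.$$
The model operator $K$ of [HK, §4.2] is in this case $\kappa D_1^2+D_2^2+v|y|^2+\alpha^2y_1^2$. It lacks the cross term of $(D_2-\alpha y_1)^2$. Its lowest eigenvalue is $\sqrt{\kappa(v+\alpha^2)}+\sqrt v$, which is strictly larger than $\zeta_1$. So in the expansion announced at the end of [HK, §4.5], $K$ must be replaced by $K_x$. The gap theorem of [HK] remains true, as a special case of Theorem 3(a).
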